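\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{itheorem}{Theorem}
\newcommand{\EFO}{EF1\textsubscript{outer}}

\title{Fair Division of Graphs: Short Proofs for Double Suns and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Connor, Totschnig and Zeitoun recently showed that a graph does not need a Hamiltonian path to admit connected \EFO{} allocations for every number of agents and every common monotone valuation. Their examples are the double suns. We give a short, self-contained proof of this theorem, in which the poorest agent repeatedly takes a vertex from one of the two ends of a list fixed in advance. We also give a short proof of their second main result, which determines the \EFO{} spectrum of trees for common binary additive valuations.
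\end{abstract}

\section{Introduction}

Indivisible goods cannot always be shared without envy, but they can be shared so that any envy disappears when one good is removed from the envied bundle~\cite{Budish,Lipton}. In the model of Bouveret et al.~\cite{Bouveret}, the goods are the vertices of a graph and bundles have to be connected. The corresponding fairness notion, \EFO{}, only allows the removal of a good that leaves the bundle connected~\cite{Bilo}.

Every traceable graph, that is, every graph with a Hamiltonian path, admits an \EFO{} allocation for any number of agents with monotone valuations~\cite{Bilo,Igarashi}. Chen and Zwicker~\cite{Chen} asked whether any other graph does. For common valuations, Bousquet, Connor, Totschnig and Zeitoun~\cite{BCTZ} answered that some do.

\subsection{Our Contributions}

We reprove the two main theorems of~\cite{BCTZ} in full. The first one is the answer just mentioned.

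\begin{itheorem}[Informal version of Theorem~\ref{thm:suns}]
Double suns, which are not traceable, admit an \EFO{} allocation for any number of agents with a common monotone valuation.
\end{itheorem}

For $k\le 3$ agents, the original proof applies the existence theorem for paths and then repairs the resulting allocation. For $k\ge4$, it lets the poorest agent pick a vertex, following a rule with four branches when $k\ge 6$ and a rule with six branches when $k\in\{4,5\}$. It must then show that no vertex is taken from an agent who will need it, and that no vertex is left stranded.

In our proof, every pick is made at an end of a fixed list. For $k\ge4$, the list comes from a \emph{rehearsal}, in which each agent only walks along a short private path. In the real run, agents who are still on their paths pick from the front of the list, and the others pick from the back. The picks at the front replay the rehearsal, so a needed vertex is automatically available. For $k\le3$, two agents pick from the two ends of a list, and the third agent, if any, receives what is left at a suitable moment. The theorem on paths is not used.

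The second theorem concerns the \emph{spectrum} of a graph, which records the numbers of agents for which an \EFO{} allocation is guaranteed.

\begin{itheorem}[Informal version of Theorem~\ref{thm:trees}]
For common binary additive valuations on a tree, the guarantee fails exactly for $2,\dots,\tau+1$ agents, where $\tau$ is the largest size of a bad set.
\end{itheorem}

The longest part of the original proof is a lower bound on $\tau$, obtained through five lemmas on different shapes of trees. We replace them by one inequality between $\tau$ and the two color classes of the tree (Lemma~\ref{lem:colors}). Beyond that, we only need the matching theorems of Hall and K\H{o}nig. The other results of~\cite{BCTZ}, on complexity and on trees with many leaves, are not treated here.

\subsection{Related Work}

The closest work is~\cite{BCTZ}, which contains the only earlier proofs we know of. Besides the statements and definitions, we keep several of its ideas. For double suns, these are the order~\eqref{eq:order} with the cheapest gadget in the middle, and the idea of starting the agents on tips after ranking the rays by value. For trees, they are the statement of Lemma~\ref{lem:smaller}, Lemma~\ref{lem:negative} and its proof, the partition defined by a good set, and the plan of cutting the tree into small pieces that are then merged and split.

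Serving the poorest agent first is the algorithm of Lipton et al.~\cite{Lipton} specialized to a common valuation. Fair division of a path under a common valuation was settled by Bil\`o et al.~\cite{Bilo} and by Oh et al.~\cite{Oh}, and our procedure for two agents is a form of their discrete cut-and-choose. Bad sets are close relatives of the elementary cutsets of Chen and Zwicker~\cite{Chen}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:suns} deals with double suns and Section~\ref{sec:trees} with trees. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a connected graph with $n$ vertices. A \emph{bundle} is a subset of $V$ that is empty or induces a connected subgraph. All $k$ agents have the same \emph{valuation} $v$, a function on bundles with $v(\emptyset)=0$. It is \emph{monotone}: $X\subseteq Y$ implies $v(X)\le v(Y)$. We extend $v$ monotonically to all subsets of $V$ by giving a set the largest value of a bundle inside it. The valuation is \emph{binary additive} if $v(X)=|X\cap V_1|$ for some $V_1\subseteq V$.

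We write $X-x$ for $X\setminus\{x\}$. For a nonempty bundle $X$, let $v^-(X)$ be the minimum of $v(X-x)$ over all $x\in X$ such that $X-x$ is a bundle. Set $v^-(\emptyset)=0$.

\begin{definition}[\cite{Bilo}]
An \emph{allocation} is a partition of $V$ into $k$ bundles $A_1,\dots,A_k$. It is \emph{\EFO{}} if $v^-(A_j)\le v(A_i)$ for all $i,j$.
\end{definition}

As in~\cite{Bilo,BCTZ}, a bundle of an allocation may be empty.\footnote{This makes no difference when $k\le n$. If an \EFO{} allocation has an empty bundle, then $v^-$ vanishes on all its bundles. Take a bundle $A_j$ with $|A_j|\ge2$, and move a vertex witnessing $v^-(A_j)=0$ to the empty bundle. Then $v^-$ still vanishes on all bundles, and we can repeat.} An agent is \emph{poorest} if the set it holds has minimum value. We will use the following standard observation.

\begin{lemma}\label{lem:greedy}
Suppose that some agents start with empty sets, that at each step a poorest one picks an unassigned vertex, and that all their sets remain bundles. Let $t$ be the value of the latest picker's set just before its pick, with $t=0$ initially. Then $t$ never decreases, and $v^-(X)\le t\le v(X)$ for the set $X$ of each of these agents. In particular, if all vertices get picked, the result is an \EFO{} allocation among them.
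\end{lemma}

\begin{proof}
The number $t$ is the minimum value of a set just before the latest pick, and values never decrease. Deleting from $X$ its most recent vertex leaves a bundle whose value is the current or an earlier value of $t$.
\end{proof}

\section{Universal Guarantee for Double Suns}\label{sec:suns}

For $n\ge12$, the \emph{double sun of size $n$} consists of a clique with $n-6$ vertices and six further vertices, the \emph{tips} $a_1',a_2',b_1',b_2',c_1',c_2'$. The clique contains six vertices $a_1,a_2,b_1,b_2,c_1,c_2$, and its other vertices form the \emph{core}. For $x\in\{a,b,c\}$, the neighbors of each of $x_1'$ and $x_2'$ are exactly $x_1$ and $x_2$. We call $S_x=\{x_1,x_1',x_2,x_2'\}$ a \emph{gadget}, and $\{x_1,x_1'\}$ and $\{x_2,x_2'\}$ its two \emph{rays}.

As observed in~\cite{BCTZ}, this graph is not traceable. Indeed, the four edges at the tips of a gadget form a cycle, so a Hamiltonian path would need an endpoint in each of the three gadgets.

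\begin{theorem}[\cite{BCTZ}]\label{thm:suns}
Let $n\ge12$ and $1\le k\le n$. For every common monotone valuation, the double sun of size $n$ has an \EFO{} allocation for $k$ agents.
\end{theorem}

We prove it in the next two subsections. Both constructions evaluate $v$ only $O(n)$ times.

\subsection{The case $k\le3$}\label{sec:few}

There is nothing to prove for $k=1$. Name the gadgets so that $S_b$ has the smallest value, and list the vertices as
\begin{equation}\label{eq:order}
a_1',\,a_1,\,a_2',\,a_2,\ \text{the core},\ b_1,\,b_1',\,b_2',\,b_2,\ c_1,\,c_1',\,c_2,\,c_2'.
\end{equation}
Consecutive vertices are adjacent, except for $b_1'$ and $b_2'$, which are both adjacent to $b_1$ and to $b_2$. Hence every interval of the list other than $\{b_1',b_2'\}$ is a bundle.

Let one agent pick from the front of the list and another from the back, the next pick always going to a poorest of the two. They hold a prefix $X$ and a suffix $Z$, so Lemma~\ref{lem:greedy} applies. For $k=2$, we continue until the list is empty, and we are done.

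For $k=3$, let $Y$ be the interval of unassigned vertices, and let $u$ be the vertex about to be picked. We stop, without making this pick, as soon as
\[
v(Y-u)\le\min\{v(X),v(Z)\},
\]
which happens at the latest when $|Y|=1$. The third agent receives $Y$. Let $t$ be as in Lemma~\ref{lem:greedy}. If no pick was made, then $t=0\le v(Y)$. Otherwise $v(Y)>t$, since we did not stop at the latest pick. So each of $X,Y,Z$ is worth at least $t\ge\max\{v^-(X),v^-(Z)\}$, and each is worth at least $v(Y-u)$.

It remains to check that the intervals $Y$ and $Y-u$ are bundles. If one of them is not, then $Y\subsetneq S_b$. Some vertex of $S_b$ has then been picked, by an agent who already held $S_a$ or $S_c$. This gives $t\ge v(S_b)\ge v(Y)$, contradicting $v(Y)>t$.

\subsection{The case $k\ge4$}\label{sec:many}

Let $r_x$ be the smaller value of the two rays of $S_x$. This time, name the vertices so that $r_x=v(\{x_1,x_1'\})$ for each $x$, and $r_a\le r_b\le r_c$.

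We turn each gadget either into one \emph{long track} $(x_1',x_1,x_2',x_2)$ or into two \emph{short tracks} $(x_1',x_1)$ and $(x_2',x_2)$. The long tracks are $S_a$ and $S_b$ if $k=4$, only $S_a$ if $k=5$, and none if $k\ge6$. This gives $\min\{k,6\}$ tracks, each of which is a path. We assign them to distinct agents, and give any other agent an empty track. An agent is \emph{busy} while it lacks a vertex of its track, and \emph{free} otherwise.

\paragraph{The rehearsal.}
Start from empty sets. While some agent is busy, the poorest busy agent takes the next vertex of its track, with ties going to the smallest index. Let $L$ list the vertices in the order in which they are taken, followed by the core.

\paragraph{The real run.}
Start again from empty sets. While an unassigned vertex remains, select a poorest agent, with ties going first to busy agents and then to the smallest index. This agent picks the first unassigned vertex of $L$ if it is busy, and the last one if it is free.

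\begin{claim}\label{cl:busy}
A busy agent always picks the next vertex of its track.
\end{claim}

\begin{proof}
We show by induction that the $j$-th pick by a busy agent is the $j$-th step of the rehearsal. Suppose that this holds for the first $j-1$ such picks. Picks by free agents change neither who is busy nor what the busy agents hold, so both are as they were after $j-1$ steps of the rehearsal. The next busy agent to be selected is therefore the one who made step $j$. It takes the $j$-th vertex of $L$, just as it did in the rehearsal.
\end{proof}

\begin{claim}\label{cl:free}
If a free agent picks a tip, then this tip is $b_2'$ and the agent already holds $b_2$.
\end{claim}

\begin{proof}
When a free agent picks, every busy agent is strictly richer. The agent whose track contains the tip is busy, so its set is nonempty. By Claim~\ref{cl:busy}, this set is an initial segment of the track. Hence the tip is not first on its track: it is $x_2'$ on a long track, with $x\in\{a,b\}$ and $k\le5$. The vertex $x_2$ comes after $x_2'$ in $L$, so it was picked earlier, also by a free agent.

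At each of these two picks, the agent with track $S_x$ was busy and held a subset of $\{x_1',x_1\}$. So the picker's set was worth less than $r_x$. On the other hand, the picker held its whole track, which contains a ray of some gadget $S_y$ because $k\le5$. Thus $r_y<r_x$, which forces $y=a$ and $x=b$. Only one agent has its track in $S_a$, so this agent made both picks.
\end{proof}

By Claim~\ref{cl:busy}, a busy agent holds a path. When an agent becomes free, its set is empty or meets the clique. By Claim~\ref{cl:free}, from then on it only picks clique vertices, and possibly $b_2'$ after $b_2$. So all sets remain bundles, and Lemma~\ref{lem:greedy} completes the proof of Theorem~\ref{thm:suns}. \qed

\section{Spectrum of Trees with Binary Valuations}\label{sec:trees}

Let $T=(V,E)$ be a tree with $n$ vertices. A \emph{branching node} is a vertex of degree at least three. A set $X\subsetneq V$ is \emph{good} if all components of $T-X$, except at most one, can be matched to distinct vertices of $X$, each component being adjacent to its vertex. Otherwise $X$ is \emph{bad}.\footnote{The restriction $X\ne V$ is implicit in~\cite{BCTZ}, where paths have no bad set.} Let $\tau(T)$ be the largest size of a bad set, or $0$ if there is none.

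\begin{theorem}[\cite{BCTZ}]\label{thm:trees}
Let $2\le k\le n$. The tree $T$ has an \EFO{} allocation for $k$ agents under every common binary additive valuation if and only if $k\ge\tau(T)+2$.
\end{theorem}

We use two classical facts on a bipartite graph with sides $U$ and $U'$ (see~\cite{LP}).
\begin{itemize}
\item \emph{Hall's theorem, deficiency form.} Some matching covers all but at most $d$ vertices of $U$ if and only if every $F\subseteq U$ has at least $|F|-d$ neighbors.
\item \emph{K\H{o}nig's theorem.} A largest matching and a smallest vertex cover have the same size.
\end{itemize}
For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$. Call $W$ an \emph{obstacle} if it induces at least $|N(W)|+2$ components. The inclusions $N(W)\subseteq X\subseteq V\setminus W$ say that $W$ is a union of components of $T-X$. So Hall's theorem with $d=1$ gives
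\begin{equation}\label{eq:hall}
X\text{ is bad}\iff N(W)\subseteq X\subseteq V\setminus W\text{ for some obstacle }W.
\end{equation}

\subsection{Negative Instances from Bad Sets}

If $2\le k\le\tau(T)+1$, then Lemma~\ref{lem:smaller} below provides a bad set of size $k-1$, and Lemma~\ref{lem:negative} turns it into a negative instance. This proves the ``only if'' part of Theorem~\ref{thm:trees}.

\begin{lemma}\label{lem:smaller}
If $X$ is bad and $|X|\ge2$, then $X-x$ is bad for some $x\in X$.
\end{lemma}

\begin{proof}
Take $W$ as in~\eqref{eq:hall}. If $X\ne N(W)$, any $x\in X\setminus N(W)$ works. Otherwise $T-X$ has at least $|X|+2$ components, and it suffices to find $x$ such that deleting $X-x$ leaves at least $|X|+1$ components.

If some $x\in X$ has at most two neighbors outside $X$, then putting it back loses at most one component. If not, choose any $x\in X$ and delete the vertices of $X-x$ from $T$ one by one. Each still has at least three neighbors when it is deleted, so each deletion adds at least two components. We end with at least $2|X|-1\ge|X|+1$ components.
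\end{proof}

\begin{lemma}\label{lem:negative}
If $X$ is bad, then the valuation $v(A)=|A\cap X|$ has no \EFO{} allocation for $|X|+1$ agents.
\end{lemma}

\begin{proof}
Suppose that there is one. Some bundle avoids $X$, so $v^-(A)=0$ for every bundle $A$ of the allocation. Hence $|A\cap X|\le1$, and $A\setminus X$ is a bundle, which meets at most one component of $T-X$. By counting, exactly one bundle $A_0$ avoids $X$. Each component disjoint from $A_0$ meets another bundle, and we match it to the vertex of $X$ in that bundle. This shows that $X$ is good.
\end{proof}

\subsection{Positive Allocations Above the Threshold}

Now let $k\ge\tau(T)+2$, and let $v(A)=|A\cap V_1|$. Every set $X$ of $k-1$ vertices is good. It therefore defines a partition $\mathcal P_X$ of $V$ into $k$ nonempty bundles. One bundle is a component of $T-X$. Each of the others consists of a vertex of $X$ and the component matched to it, if any.

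Two cases are immediate. If $|V_1|<k$, we choose $X\supseteq V_1$, and $v^-$ vanishes on all bundles of $\mathcal P_X$. If $|V_1|\ge k$ and $T$ is a path, let $s=\lfloor|V_1|/k\rfloor\ge1$. We cut $T$ into $k$ intervals of value $s$ or $s+1$, so that the last one has value $s$ and all others end at a vertex of $V_1$. Then $v^-\le s$ on every interval. In both cases the allocation is \EFO{}.

From now on, $|V_1|\ge k$ and $T$ has a branching node. We first show that it suffices to bound $v^-$.

\begin{lemma}\label{lem:balance}
If $V$ has a partition into $k$ nonempty bundles with $v^-\le1$, then there is an \EFO{} allocation.
\end{lemma}

\begin{proof}
Choose such a partition with the fewest bundles of value $0$. If there are none, it is \EFO{}. Otherwise, merge a bundle of value $0$ with an adjacent bundle. We now have $k-1$ bundles, each of value at most $2$, with total value at least $k$. So one of them has value $2$, and we choose the merged bundle if its value is $2$. Split the chosen bundle into two bundles of value $1$, by cutting an edge on the path between its two vertices of $V_1$. The new partition has $v^-\le1$ and fewer bundles of value $0$, a contradiction.
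\end{proof}

The \emph{color classes} of a tree are the two sides of its bipartition.

\begin{lemma}\label{lem:colors}
Let $P$ and $Q$ be the color classes of $T$. If $Q$ contains a branching node, then $|P|\le\tau(T)+2$.
\end{lemma}

\begin{proof}
Let $u\in Q$ be a branching node. Let $B$ be a component of $T-u$, with color classes of sizes $p\ge q$. We choose a set $W_B$ of $q+1$ vertices of $B$ that induces more components than it has neighbors in $B$.
\begin{itemize}
\item If $p>q$, take any $q+1$ vertices of the larger class. They induce $q+1$ components and have at most $q$ neighbors in $B$.
\item If $p=q$, take a leaf of $B$ together with the class that does not contain it. This set induces $q$ components and has at most $q-1$ neighbors in $B$.
\end{itemize}
Let $W$ be the union of the sets $W_B$ for three components $B$. Its only possible neighbor outside these components is $u$, so $W$ is an obstacle. Since $q\le|B\cap Q|$ for each $B$, we have $|W|\le(|Q|-1)+3$. By~\eqref{eq:hall}, $V\setminus W$ is a bad set, and its size is at least $|P|-2$.
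\end{proof}

\begin{proposition}\label{prop:pieces}
Let $z\in V$. Then $V$ can be partitioned either into $k$ bundles of size $1$ or $2$, or into $k-1$ edges and a three-vertex path containing $z$.
\end{proposition}

\begin{proof}
If $T$ has a vertex cover $X$ of size $k-1$, then the components of $T-X$ are single vertices, and $\mathcal P_X$ is a partition of the first kind. Otherwise, K\H{o}nig's theorem gives a matching with $k$ edges, so both color classes have at least $k$ vertices. If $n=2k$, this matching is a partition of the first kind.

So assume that a color class $P$ has more than $k$ vertices, and let $Q$ be the other one. Recall that $k\ge\tau(T)+2$. By Lemma~\ref{lem:colors}, $Q$ contains no branching node. Hence $P$ contains one, and the same lemma gives $|Q|\le k$. Counting the edges from $Q$, we get
\[
2k\le n-1=\sum_{q\in Q}\deg(q)\le2|Q|\le2k.
\]
Thus $|Q|=k$, $n=2k+1$, and every vertex of $Q$ has degree two.

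Take an edge $pq$ containing $z$, with $p\in P$ and $q\in Q$, and root $T$ at $p$. Pair each vertex of $Q$ with its unique child. These $k$ pairs cover all vertices but $p$. Adding $p$ to the pair of $q$ gives a partition of the second kind.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:trees}]
Apply Proposition~\ref{prop:pieces} to a vertex $z$ of minimum value. A bundle of size at most two has $v^-\le1$. So does a three-vertex path containing a vertex of value $0$, since its value is at most $2$, and if it is $2$ then an endpoint has value $1$. Hence Lemma~\ref{lem:balance} applies, unless the partition is of the second kind and $V_1=V$. In that case every bundle has value $2$ or $3$ and $v^-\le2$, so the partition is itself \EFO{}.
\end{proof}

\section{Conclusion and Future Work}

Our proof shows where the number of gadgets in a double sun matters. Suppose that there are $m\ge3$ of them. The argument of Section~\ref{sec:many} works as long as at most two tracks are long, that is, for $k\ge2m-2$. The argument of Section~\ref{sec:few} works for $k\le3$, if the two most valuable gadgets are put at the ends of the list and the others are ordered like $S_b$. For $m=3$ these two ranges cover every $k$. We do not know what happens for $4\le k\le2m-3$ when $m\ge4$.

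It is conjectured in~\cite{BCTZ} that Theorem~\ref{thm:suns} also holds when the agents have different valuations. Our procedures need all agents to agree on who is poorest, so they do not settle this conjecture.

\end{document}
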